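# A short proof of the quasiregular cobordism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Pankka–Wu cobordism theorem. In dimension $n\ge3$, a compact connected oriented manifold with at least two boundary components admits quasiregular maps of bounded distortion and arbitrarily large degree onto spheres with round holes, with expanded Alexander maps as boundary values. The holes must shrink as the degree grows, which corrects the original statement, and our maps attain the optimal rate. The proof also gives the sharpness of Rickman's Picard theorem in all dimensions.

## 1. Introduction

A continuous map between oriented Riemannian $n$-manifolds is *$K$-quasiregular* if it lies in $W^{1,n}_{\rm loc}$ and $\|Df\|^n\le KJ_f$ almost everywhere. It is *BLD* if it is open and discrete and changes lengths of paths by a bounded factor.

Let $M$ be a compact connected oriented Riemannian $n$-manifold. Let $\partial M=\partial_1M\sqcup\dots\sqcup\partial_pM$, where $p\ge2$ and each $\partial_iM$ is a nonempty union of components. Let $B_1,\dots,B_p\subset\mathbb S^n$ be disjoint closed round balls with centres $a_i$. In stereographic coordinates centred at $a_i$ in which $B_i$ is the unit ball, put $B_i(L)=\{|y|\le e^{-L}\}$. Write
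$$N_L=\mathbb S^n\setminus\bigcup_i\operatorname{int}B_i(L).$$

A *cubical structure* on $M$ is a bilipschitz identification of $M$ with a PL manifold made of unit cubes glued face to face. One is obtained by cutting each simplex of a smooth triangulation [W] into $n+1$ cubes. Simple covers and Alexander maps are recalled in §2 and §3.

**Theorem 1.** *Let $n\ge3$ and fix any cubical structure on $M$. There are a constant $K$, a positive integer $d_1$ and a power $\Lambda>1$ of $3$ with the following property.*

*For every $k\ge1$ and $L=\Lambda^k$ there is a $K$-quasiregular surjection $f:M\to N_L$ of degree $d_1\Lambda^{k(n-1)}$ with $f(\partial_iM)=\partial B_i(L)$. The boundary map is BLD. It is the Alexander map of the subdivision of $\partial M$ into cubes of side $\Lambda^{-k}$, expanded by a bounded number of simple covers in each cube.*

*More generally, for every $0\le L\le\Lambda^k$ there is such a map with distortion at most $K\Lambda^k/(1+L)$.*

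### The statement

This is the quasiregular cobordism theorem of Pankka and Wu [PW], including the description of the boundary map, with one necessary correction. In [PW] the balls are fixed before the degree, so $L=0$, and the distortion is nevertheless asserted to be bounded. In that literal form the theorem is false.

**Proposition 2.** *Let $f:M\to N_L$ be continuous and $K$-quasiregular in the interior, with $f(\partial M)\subset\partial N_L$. Then $\deg f\le C\,(K(1+L))^{n-1}$, where $C$ depends only on $M$ and the $B_i$.*

So Theorem 1 is optimal up to constants throughout its range of $L$, including the case of fixed balls. The construction in [PW] also first produces balls whose radii depend on the degree. Its last step enlarges them by a homeomorphism whose distortion cannot stay bounded. The case $n=2$, which one statement in [PW] allows, is settled in §6.

**Corollary 3.** *Let $n\ge3$ and $p\ge2$, and let $a_1,\dots,a_p\in\mathbb S^n$ be distinct.*

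1. *Given disjoint nonempty finite sets $X_1,\dots,X_p\subset\mathbb S^n$, there are quasiregular maps $f:\mathbb S^n\to\mathbb S^n$ of bounded distortion and arbitrarily large degree with $f^{-1}(a_i)=X_i$.*
2. *There is a quasiregular map $\mathbb R^n\to\mathbb S^n$ omitting exactly $a_1,\dots,a_p$.*

### Previous work

In dimension three, constructions of this kind are due to Rickman [R1, R2]. Extension theorems for branched covers of 3-manifolds are due to Berstein and Edmonds [BE] and to Heinonen and Rickman [HR]. Corollary 3(2) is due to Rickman [R1] for $n=3$ and to Drasin and Pankka [DP] in general.

The only earlier treatment of the cobordism theorem that I know is the monograph [PW]. It has four stages:

- a Lakes of Wada partition whose lakes are uniformly quasiconformal to collars, since reworked in [PW2];
- a deformation theory for Alexander maps on shellable complexes;
- an extension over dented tunnels;
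- a weaving construction.

### What is new

The main new tool is a purely qualitative extension theorem (Theorem 6): in every dimension $n\ge3$, null-homologous boundary values extend to a branched cover once enough simple covers are added. It replaces the last three stages above.

The lakes then need no control on their shape. We only need connectivity, and that every land cube has the same number of land children. This lets us cut $M$ into pieces carrying finitely many extension problems up to similarity. We solve each problem once and compose the solutions with power maps, which add no distortion.

Several ingredients are borrowed. Simple covers and Wada-type partitions come from Rickman [R1]. Cubical Alexander maps and the image of canals come from [PW], after Alexander [A]. The Lattès and power maps are Mayer's [Ma]. Gluing sheets along slits is classical (see [FM] for a recent use), and the cancellation in Lemma 4 is akin to the dipole moves of [FG]. No result of these papers is used.

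## 2. A stable extension theorem

In §§2–5 we assume $n\ge3$ and work with compact oriented PL manifolds and PL maps. A *disc* in the boundary of an $m$-manifold is an $(m-1)$-ball. We write $X-E$ for the closure of $X\setminus E$. We use general position and the following facts [RS].

* **(B1)** If $E$ is an $m$-ball in an $m$-sphere $X$, then $X-E$ is a ball.
* **(B2)** Two balls glued along a boundary disc form a ball. If an $m$-ball $E$ in an $m$-ball $X$ meets $\partial X$ in a disc, then $X-E$ is a ball.
* **(B3)** A homeomorphism between the boundaries of two balls extends over the balls.
* **(B4)** Regular neighbourhoods in a manifold are manifolds. Those of trees are balls.

Given disjoint discs in the boundary of a connected $m$-manifold $X$, with $m\ge2$, there is an $m$-ball in $X$ meeting $\partial X$ exactly in these discs. To construct it, take thin collars on the discs and join them by a regular neighbourhood of a tree. We call such a ball a *connector*.

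A map is *nondegenerate* if it is injective on each simplex of some triangulation. A nondegenerate map between manifolds of equal dimension is *positive* if it preserves the orientation of every top simplex. Positive maps are quasiregular, since they are Lipschitz and have finitely many differentials. Between closed manifolds they are BLD.

### Tripling

Let $P$ be an $m$-sphere with the interiors of $q\ge0$ disjoint balls removed. Denote its boundary spheres by $\partial_iP$. Let $g:X\to P$ be a map from an $m$-manifold.

A *tube* is an $m$-ball $E\subset X$ that $g$ embeds positively, such that
$$E\cap\partial X=E\cap g^{-1}(\partial P)=e_1\sqcup\dots\sqcup e_q,$$
where the *ends* $e_i$ are discs and $g(e_i)\subset\partial_iP$. Its *side* is $\partial E-\bigcup e_i$. A *slit* is an $(m-1)$-ball $D$ in the side that meets each end in an $(m-2)$-ball. A connector in the side is an example.

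Identify $E$ with $g(E)$. By (B1) and (B2), both $D'=(\text{side})-D$ and $G=P-E$ are balls. Hence
$$Y=G\cup_{D'}E\qquad\text{and}\qquad E\cup_DY=E\cup_DG\cup_{D'}E$$
are balls, and they map positively to $P$. We call $Y$ the *sheet*. It is $P$ cut open along $D$.

The boundary of the three-piece ball $E\cup_DG\cup_{D'}E$ contains a copy of the side of $E$, made of $D'$ from the first piece and $D$ from the last. The rest of its boundary consists of $q$ discs. Applying (B3) first to these discs and then to the ball, we identify the three-piece ball with $E$, fixing the side.

To *triple* $g$ is to replace $g|_E$ by the map on the three-piece ball. The sheet then meets the side of $E$ exactly in $D$, by the copy of $D$ that faces $g(E)$.

For $q=0$ this operation is called *adding a simple cover*. For $q>0$ it adds one simple cover to each $g|_{e_i}:e_i\to\partial_iP$, with slit $D\cap e_i$ and with any parametrization we choose.

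### Removing a fold

From now on $P$ has dimension $n$ and $q\ge2$, so we may regard it as a subset of $\mathbb R^n$.

**Lemma 4.** *Let $W$ be a connected $n$-manifold, and let $g:W\to P$ satisfy $g^{-1}(\partial P)\subset\partial W$. Suppose that $g$ is positive outside finitely many disjoint $n$-simplices in $\operatorname{int}W$, called defects, on which it is affine and reverses orientation. Let $F_i\subset\partial W$, $1\le i\le q$, be discs with $g(F_i)\subset\partial_iP$.*

1. *There is a tube that misses the defects and has ends $e_i\subset\operatorname{int}F_i$.*
2. *Any one defect can be removed at the cost of adding two simple covers to each $g|_{F_i}$. The other defects and boundary values are unchanged, and the hypotheses persist.*

*Proof.* (1) Remove from $\operatorname{int}W$ the defects and the $(n-2)$-skeleton of a triangulation adapted to $g$. What remains is connected, and $g$ is a local homeomorphism there. Take a polygonal tree that runs in this set and ends at one generic point of each $F_i$. Since $n\ge3$, after a generic perturbation $g$ is injective on the tree. It is then injective on a thin regular neighbourhood of the tree, which is the required tube.

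(2) Let $\beta$ be a defect and put $V=g(\beta)$. We shall attach to $\beta$ a sheet that contains a whole copy of $V$, and then cancel $\beta$ against that copy. A first sheet provides the room to do this.

*First sheet.* Take a tree $\gamma$ as in (1), with one more leaf at a generic point $x\in\partial\beta$. The map folds at $x$, so points outside $\beta$ near $x$ are mapped into $V$. Choose an open round ball $O\subset P$ about $g(x)$ so small that $O\cap V$ is a half-ball and $\overline O$ meets $g(\gamma)$ only in its initial segment, which runs into $V$. The set $P\setminus(V\cup g(\gamma))$ is connected. Fix a tree $\tau$ in it joining $O\setminus V$ to all the spheres $\partial_iP$.

Let $E_1$ be a regular neighbourhood of $\gamma$ in $W-\beta$. Take it so thin that it is a tube, that $g(E_1)$ misses $\tau\cup(O\setminus V)$, and that the disc $e=E_1\cap\beta$ is mapped into $O$. In the side of $E_1$ minus $e$, join a disc in $\partial e$ to the ends by a connector. Let the slit $D_1$ be the union of this connector and $e$.

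Triple. The sheet $Y_1$ meets $\beta$ in the copy of $e$ that faces $V$.

*Second sheet.* Take a generic point of $g(\partial e)$ off the image of the connector. Near it choose affine coordinates $(u,v,\zeta)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ such that $[-1,1]^n\subset O\setminus\tau$ and, near this cube,
$$V=\{v\le0\},\qquad g(D_1)=\{v=0,\ u\le0\}.$$
With $J=[-1,1]^{n-2}$, put
$$C=[-1,1]\times[-1,0]\times J,\qquad e'=[-1,0]\times\{0\}\times J,\qquad \ell=\{(0,0)\}\times J.$$
Prolong the box $[0,1]\times[0,1]\times J$ from its face $v=1$ by a thin regular neighbourhood of a tree that runs through $(O\setminus V)\cup\tau$ to the spheres $\partial_iP$. This gives a ball $H$ with
$$H\cap V=[0,1]\times\{0\}\times J,\qquad H\cap g(D_1)=\ell .$$
The ball $C\cup H$ meets $g(D_1)$ exactly in $e'$, and from the side of $V$. It therefore lifts to a tube $E_2\subset Y_1$ with $E_2\cap\beta=e'$.

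In $\partial H-(V\cup\partial P)$, join $\ell$ to the ends by a connector. Let $D_2$ be the union of this connector and $e'$. Then $D_2$ is a slit for $E_2$, and $g(D_2)\cap V=e'$. Triple again. The sheet $Y_2$ meets $\beta$ exactly in the copy of $e'$ that faces $V$.

*Cancellation.* Since $V$ meets $g(D_2)$ only in $e'$, it lifts to a ball $\widetilde V\subset Y_2$ that meets $\partial Y_2$ exactly in the same copy of $e'$. By (B2), both $Y_2\cup\beta$ and $Y_2-\widetilde V$ are balls. Their boundaries arise from $\partial Y_2$ by replacing $e'$ with $\partial\beta-e'$ and with $\partial\widetilde V-e'$, respectively. The map $g$ identifies these two discs.

By (B3) there is a homeomorphism $h:Y_2\cup\beta\to Y_2-\widetilde V$ that fixes $\partial Y_2-e'$ and satisfies $g\circ h=g$ on the boundary. It preserves orientation because it fixes that part of the boundary. Replace $g$ on $Y_2\cup\beta$ by the positive map $g\circ h$. ∎

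### Concordance

Let $F$ be an $(n-1)$-ball and $S$ an $(n-1)$-sphere. Two positive maps $\phi_0,\phi_1:F\to S$ that agree on $\partial F$ are *concordant* if there is a positive map $F\times[0,1]\to S\times[0,1]$ that equals $(\phi_t,t)$ for $t=0,1$ and equals $\phi_0\times\mathrm{id}$ on $\partial F\times[0,1]$. This is an equivalence relation. We write $[\phi]$ for the class of $\phi$.

**Lemma 5.** *Adding one simple cover to each of two concordant maps, in any way, gives concordant maps.*

*Proof.* Let the simple covers be given by balls $e_t\subset\operatorname{int}F$ and slits $\ell_t\subset\partial e_t$, for $t=0,1$. Pad a concordance with product collars at both ends, and let $\delta$ be smaller than their width. Lemma 4(1), applied in $F\times[\delta,1-\delta]$, gives a tube from $e_0\times\{\delta\}$ to $e_1\times\{1-\delta\}$. Adding $e_0\times[0,\delta]$ and $e_1\times[1-\delta,1]$ gives a tube with ends $e_0$ and $e_1$. Triple it, using a connector of $\ell_0$ and $\ell_1$ as the slit. ∎

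Thus adding $r$ simple covers to $\phi$ gives a well-defined class $[\phi]+r$.

### The extension theorem

An *extension problem* consists of:

- a connected $n$-manifold $W$, with disjoint $(n-1)$-manifolds $\Sigma_1,\dots,\Sigma_q\subset\partial W$;
- a nondegenerate map $\phi:\partial W\to P$ that restricts to positive maps $\Sigma_i\to\partial_iP$, for the boundary orientations;
- finitely many discs in $\bigcup\Sigma_i$ with disjoint interiors, called *ports*, at least one in each $\Sigma_i$.

Form $W^+$ and $P^+$ by attaching the collars $\Sigma_i\times[0,1]$ and $\partial P\times[0,1]$. Using $\phi\times\mathrm{id}$ on the collars, we obtain a map $\phi^+:\partial W^+\to P^+$.

**Theorem 6.** *Every extension problem has a threshold $r_0$ with the following property. Let $\psi$ be obtained from $\phi$ by replacing $\phi|_F$, on each port $F$, by a member of $[\phi|_F]+r_F$, where $r_F\ge r_0$. If $\psi_*[\partial W]=0$ in $H_{n-1}(P)$, then $\psi^+$ extends to a positive map $W^+\to P^+$.*

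*Proof.* If no choice of the $r_F$ gives a null-homologous map, there is nothing to prove. Otherwise we replace $\phi$ by one such map, which only shifts the threshold. The only relation among the classes $[\partial_iP]$ is that their sum vanishes. Hence $\psi$ is null-homologous exactly when $\sum_{F\subset\Sigma_i}r_F$ is independent of $i$.

The space $P$ is $(n-2)$-connected. The only obstruction to a continuous extension of $\phi$ therefore lies in
$$H^n(W,\partial W;\pi_{n-1}P)=H_{n-1}(P),$$
and it equals $\phi_*[\partial W]=0$. This is Hopf's extension theorem [Sp, §8.1].

Let $W'$ and $P'$ be $W$ and $P$ with the first halves of their collars attached. By approximation and general position, $\phi$ has a nondegenerate extension $g:W\to\operatorname{int}P'$. Extend $g$ over $W'$ as a product.

Let $\sigma$ be a simplex on which $g$ is affine and reverses orientation. Then $g(\sigma)\subset\operatorname{int}P'$. Let $\beta$ be a smaller concentric copy of $\sigma$, and let $V\subset\operatorname{int}P'$ be a slightly larger concentric copy of $g(\sigma)$. Redefine $g$ inside $\sigma$ so that it maps $\beta$ affinely onto $V$, and maps the shell $\sigma-\beta$ homeomorphically onto the shell $V-g(\sigma)$. The radial direction is now reversed on the shell, so $g$ is positive there.

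Doing this for every such $\sigma$ puts us in the situation of Lemma 4, with $s$ defects, say. Put $r_0=2s$. Remove the defects by Lemma 4(2), using one fixed port in each $\Sigma_i$. The total number of simple covers still missing is the same for each $i$, so we can supply them by tripling tubes given by Lemma 4(1).

The map on each port is now concordant to $\psi|_F$. Fill the second halves of the collars with these concordances over the ports, and with products elsewhere. ∎

## 3. Alexander maps and the Lattès map

The simplex $\Delta=\{0\le x_1\le\dots\le x_{n-1}\le\frac12\}$ is a fundamental domain for the group of all symmetries of $\mathbb Z^{n-1}$. Its images form the barycentric subdivision of the unit cubes. The quotient of $\mathbb R^{n-1}$ by the orientation-preserving symmetries is the double of $\Delta$, a piecewise flat sphere $S=\Delta_+\cup\Delta_-$. Let $Z:\mathbb R^{n-1}\to S$ be the quotient map.

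On an oriented manifold made of $(n-1)$-cubes, the copies of $Z|_{[0,1]^{n-1}}$ on the cubes fit together to form a positive map, the *Alexander map*. It sends the boundaries of the cubes into the equator $\partial\Delta$. Each cube covers $\Delta_+$ exactly $z=2^{n-2}(n-1)!$ times.

For each $r$, fix a map $Z_r:[0,1]^{n-1}\to S$ obtained from $Z$ by adding $r$ simple covers in disjoint small balls interior to the simplices. In Theorem 1, the sphere $\partial B_i(L)$ is identified with $S$ by a fixed bilipschitz map followed by a dilation.

For an integer $\Lambda\ge3$, the formula $A(Z(x))=Z(\Lambda x)$ defines a positive map $A:S\to S$ of degree
$$b=\Lambda^{n-1}.$$
It preserves the equator. The sphere $S$ is divided into $2b$ small simplices, and $A$ maps each of them onto $\Delta_+$ or $\Delta_-$ by a similarity of ratio $\Lambda$. On the unit cube, $A\circ Z$ is the Alexander map of the subdivision into $b$ subcubes.

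**Lemma 7.** *For all large $r$ we have $[A\circ Z_r]=[A\circ Z]+br$. In particular, $A\circ Z_r$ is concordant to the map that is a rescaled copy of $Z_r$ on each of the $b$ subcubes.*

*Proof.* The two small simplices $\Lambda^{-1}\Delta_\pm$ at the vertex $0$ share all their facets but one. Take them together with the neighbour of $\Lambda^{-1}\Delta_+$ across its remaining facet. On this union, $A$ is the three-piece map $\Delta_-\cup_D\Delta_+\cup_{D'}\Delta_-\to S$, where $D$ is a facet. So $A$ contains a tripling. We can undo it by mapping this union homeomorphically onto $\Delta_-$ with the same boundary values.

Choose a ball $E$ inside another small simplex, and a slit $D\subset\partial E$. Let $\pi:Y\to S$ be the corresponding sheet, and put $\alpha=A\circ\pi$. Let $\omega:Y\to S$ be a chain of $b$ sheets cut along $A(D)$, each glued to the next. By (B3) we may parametrize it so that $\omega=\alpha$ on $\partial Y$.

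Both $\alpha$ and $\omega$ contain a tripling, and both cover a generic point $b$ times. Apply Theorem 6 to $W=Y\times[0,1]$ and $P=S\times[0,1]$, with the two ends as ports. It gives $r_0$ such that
$$[\alpha]+r_0=[\omega]+r_0. \tag{1}$$

Let $r>r_0$. Composition with $A$ respects concordance. By Lemma 5 we may therefore assume that $Z_r$ arises by tripling one lift of $E$ repeatedly, $r$ times. Then the cube contains $r$ copies of $Y$ with disjoint interiors, and $A\circ Z_r=\alpha$ on each.

Let $\theta_s$ be obtained by replacing $\alpha$ with $\omega$ on the first $s$ copies. Then $\theta_0=A\circ Z_r$ and $\theta_r\in[A\circ Z]+br$. The maps $\theta_s$ and $\theta_{s+1}$ differ on just one copy of $Y$. In both maps, undo one tripling in each of $r_0$ other copies, and add $r_0$ simple covers inside this copy instead. By Lemma 5 neither class changes, and by (1) the resulting maps are concordant. Hence $[\theta_0]=[\theta_r]$. ∎

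## 4. Lakes

Identify $M$ with its cubical structure and fix a large integer $\lambda$. The cubes of $M$ have *generation* $0$. A cube of generation $j$ is divided into $\lambda^n$ *children* of generation $j+1$, indexed by $x\in\{1,\dots,\lambda\}^n$. The *depths* of a child are the $n$ numbers $\min(x_a,\lambda+1-x_a)$. A family of cubes is *connected* if any two members are joined by a chain of members in which consecutive cubes share a facet.

We define increasing *lakes* $\Omega_{i,j}$ for $1\le i\le p$, starting from $\Omega_{i,-1}=\partial_iM$. A cube of generation $j$ is *land* if it lies in no $\Omega_{i,j-1}$. Put $c_i=2i+2$. We colour some children of each land cube of generation $j$ as follows.

* **Flood.** A child that meets $\Omega_{i,j-1}$ gets colour $i$.
* **Canals.** A child with at least $n-1$ depths equal to $c_i$ gets colour $i$. These children form straight rows joining opposite facets. There is one exception: where a row ends on a facet contained in a different lake, its last two children are omitted from the canal.
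* **Pond.** Order lexicographically the children all of whose depths are at least $c_p$. An initial segment of them gets colour $p$.

Let $\Omega_{i,j}$ be the union of $\Omega_{i,j-1}$ and all these children of colour $i$. We regard $M$ itself as a land cube of generation $-1$, whose children are the cubes of $M$.

**Lemma 8.** *One can choose $\lambda$, a power $\Lambda$ of $3$, and the ponds so that the following hold for all $j\ge0$.*

1. *The lakes $\Omega_{1,j},\dots,\Omega_{p,j}$ are disjoint. If $Q$ is land of generation $j$, then $Q\cap\Omega_{i,j}$ is the union of the children of $Q$ of colour $i$.*
2. *Every land cube of generation $j$ has exactly $b=\Lambda^{n-1}$ land children, and they form a connected family.*
3. *If $R$ is land of generation $j-1$, then the children of colour $i$ of the land children of $R$ form a connected family.*

*Proof.* We use induction on $j$.

(1) Floods match across all faces. Ponds do not reach the boundary of their parent. Canals reach it only in the interiors of facets, and they match across each facet shared by two land cubes. This proves the second assertion.

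It remains to see that children of $Q$ with different colours do not meet. For two floods this holds because the previous lakes are disjoint subcomplexes. Children of two different canals have a coordinate in which their depths differ by at least $2$, since $2(n-1)>n$. The same is true of a pond child and a child of canal $i<p$. Finally, a row can touch a flood only with its last two children, and only if the facet where it ends lies in the flooding lake. If the colours differ, those children were omitted.

(2) As the pond grows, the number of land children decreases in steps of at most one, from $\lambda^n-O(\lambda^{n-1})$ to $O(\lambda^{n-1})$. The implied constants depend only on $n$ and $p$. For large $\lambda$, a single power $b$ of $3^{n-1}$ therefore lies in this range for every land cube.

To prove connectivity, we join any land child to $(3,\dots,3)$ by the following moves.

- If all its depths exceed $c_p$, increase $x_1$ until its depth is $c_p$. This avoids the pond, which is an initial segment.
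- Lower by one each depth that equals some $c_i$.
- Raise each depth $1$ or $2$ to $3$. Now no depth equals any $c_i$, and some coordinate has depth less than $c_p$.
- Move the coordinates to the value $3$ one at a time, moving that coordinate last.

No move touches a new facet of the parent, so we never enter a flood. After the first move, each new child has a depth less than $c_p$, so it is not in the pond. Each new child also has at most $n-2$ depths equal to any given $c_i$, so it is not in a canal.

(3) Canal $i$ in a land cube is connected. The pond is attached to canal $p$ through the child $(c_p,\dots,c_p)$. Canals of adjacent land cubes join, and the land children of $R$ form a connected family. So it suffices to join each flooded child to a canal.

Let $x$ be a child of a land child $Q$ of $R$, and suppose that $x$ meets a face $\varphi\subset\Omega_{i,j-1}$ of $Q$. By (1), $\varphi$ lies in a child of $R$ of colour $i$. If $R=M$, it lies instead in a facet of $\partial_iM$.

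Starting from $Q$, pass through adjacent children of $R$ that contain $\varphi$, until reaching a land cube with a facet $F$ such that $\varphi\subset F\subset\Omega_{i,j-1}$. Reflecting $x$ across the successive facets gives a chain of flooded children that ends on $F$. The whole layer of children along $F$ is flooded, and it contains an end of canal $i$. ∎

## 5. Proof of Theorem 1

Fix $\lambda$, $\Lambda$ and the lakes as in Lemma 8.

### Step 1. Shores and pieces

Let $j\ge0$. On each cube $Q$ of generation $j+1$, rescaled to $[0,1]^n$, put
$$\rho_{i,j}=\min\{\tfrac12,\ \operatorname{dist}_\infty(\cdot,\Omega_{i,j}\cap Q)\}.$$
These functions agree on common faces. By the flood rule,
$$\{\rho_{i,j}\le1/\lambda\}\subset\Omega_{i,j+1}. \tag{2}$$
Put $\varepsilon=1/(10\lambda)$. The *shore* $\Sigma_{i,j}$ is the set $\{\rho_{i,j}=2\varepsilon\}$, oriented as the boundary of $\{\rho_{i,j}\ge2\varepsilon\}$.

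Fix a PL isotopy $\vartheta_t$ of $[0,1]$, for $\varepsilon\le t\le3\varepsilon$, that commutes with $x\mapsto1-x$ and satisfies $\vartheta_{2\varepsilon}=\mathrm{id}$ and $\vartheta_t(2\varepsilon)=t$. Apply it to every coordinate of every cube of generation $j+1$. This identifies $\{\varepsilon\le\rho_{i,j}\le3\varepsilon\}$ with $\Sigma_{i,j}\times[\varepsilon,3\varepsilon]$, compatibly with all cubes. We use this collar to identify the nearby level sets with the shore.

The shore is a union of $(n-1)$-cubes of side $\varepsilon\lambda^{-j-1}$, which we call *tiles*. Each tile lies in exactly one land cube $R$ of generation $j$. We call $\Sigma_{i,j}\cap R$ a *patch*. Every patch is nonempty, because $R$ has both land children and children of colour $i$. The number of tiles in a patch is bounded. Choose one tile in each patch as its port. On $\partial M$, every facet is both a tile and a port.

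For a land cube $R$ of generation $j\ge0$, define the *pieces*
$$W(R)=R\cap\bigcap_i\{\rho_{i,j}\ge3\varepsilon\},\qquad W_i(R)=R\cap\{\rho_{i,j}\ge3\varepsilon,\ \rho_{i,j+1}\le\varepsilon\}.$$
Also put $W_i(M)=\{\rho_{i,0}\le\varepsilon\}$. The sublevel sets involved are regular neighbourhoods of the lakes in $R$. Their frontiers are disjoint by (2) and Lemma 8(1). So the pieces are manifolds.

The pieces are also connected. To see this, start from the connected family of cubes in Lemma 8(2) or 8(3). A condition $\rho\ge3\varepsilon$ removes from each cube neighbourhoods of some of its faces, of width less than half its side. What remains is star-shaped about the centre of the cube, and contains the centres of the facets shared within the family. A condition $\rho\le\varepsilon$ only adds points joined to this set by segments.

Replacing $\varepsilon$ and $3\varepsilon$ by $2\varepsilon$ gives the collared pieces $W^+$. For $W_i(M)^+$ we also attach an external collar of width $1$ to $\partial_iM$. Given $k$, the collared manifold $M$ is the union of:

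- the *land*, made of the pieces $W(R)^+$ with $R$ of generation $k$;
- for each $i$ and $0\le j<k$, the *layer* between $\Sigma_{i,j+1}$ and $\Sigma_{i,j}$, made of the pieces $W_i(R)^+$ with $R$ of generation $j$;
- the pieces $W_i(M)^+$.

### Step 2. Finitely many extension problems

For $W_i(R)$ and $W_i(M)$ the target is $P=S\times[\frac13,\frac23]$, with $P^+=S\times[0,1]$. For $W(R)$ the target is a fixed sphere with $p$ holes, whose oriented boundary spheres are identified with $S$. Cylinders are oriented so that their top is $S$.

On the tiles we prescribe the following values.

- On $W(R)$, the $i$-th patch goes to $\partial_iP$ by the Alexander map.
- On $W_i(R)$, the patch of $R$ goes to the top by the Alexander map *followed by $A$*. The $b$ patches of the land children of $R$ go to the bottom by the Alexander map.
- On $W_i(M)$, the set $\partial_iM$ goes to the top and $\Sigma_{i,0}$ goes to the bottom, both by the Alexander map.

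The rest of the boundary of a piece $W$ in a cube $R$ is its *wall* $W\cap\partial R$. The pieces $W_i(M)$ have no walls. If $R$ has generation $j$, the wall is a union of $(n-1)$-cubes of the grid of mesh $\varepsilon\lambda^{-j-2}$.

Fix a connector $P_0\subset P$ of the discs $\Delta_-\subset\partial_iP$, and identify it with a convex polytope. Where a wall meets a shore, the prescribed values lie in an equator, and hence in $P_0$. We extend over the union of the walls in each layer, and in the land, one grid cube at a time in order of increasing dimension. Each time we cone to a generic point of $P_0$, and we always make the same choice for the same boundary data. The resulting map is nondegenerate and takes values in $P_0$. Adjacent pieces receive the same values on their common wall.

We now have an extension problem on every piece. **Up to orientation-preserving similarity there are only finitely many of these problems, over all generations.** Indeed, a piece with its tiles and collars is determined by the colours of the children and grandchildren of $R$. There are finitely many choices of ports. By induction on dimension, only finitely many maps occur on the grid cubes of the walls.

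### Step 3. Solving the problems

Let $w$ be a large integer. For the port $F$ of a patch with $t$ tiles, put $r_F=w-zt$. Let $\nu$ be the number of cubes of $M$. For the facets $F$ of $\partial_iM$, choose integers $r_F$ differing by at most one such that $\sum_F(z+r_F)=\nu w$. All the $r_F$ tend to infinity with $w$, uniformly.

Replace $Z$ by $Z_{r_F}$ on every port. Denote the resulting maps by $\psi_j:\Sigma_{i,j}\to S$ and $\chi_0:\partial_iM\to S$. Every patch now covers $\Delta_+$ exactly $w$ times. Where $A$ is applied, the port carries $A\circ Z_{r_F}$, which belongs to $[A\circ Z]+br_F$ by Lemma 7.

The new boundary values are null-homologous. Since $P_0$ is contractible, we may compute in $H_{n-1}(P,P_0)$. The walls contribute nothing, and the coefficient of $[\partial_iP]$ is the number of times its hemisphere $\Delta_+$ is covered. These coefficients agree:

- for $W(R)$ they are all $w$;
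- for $W_i(M)$ they are both $\nu w$;
- for $W_i(R)$ they are both $bw$, at the top because $\deg A=b$, and at the bottom because $R$ has $b$ land children.

Fix $w$ so large that Lemma 7 applies to every $r_F$ and Theorem 6 applies to each of the finitely many problems. Choose one positive extension $g:W^+\to P^+$ for each of the finitely many resulting boundary maps, and use it on all similar pieces. For each facet $F$ of $\partial M$, also fix one concordance as in Lemma 7 with $r=r_F$.

Let $K_0$ bound the distortion of these finitely many maps. None of these choices depends on $k$.

### Step 4. Assembly

The power map
$$\Pi_s:S\times[0,1]\to S\times[0,\Lambda^s],\qquad \Pi_s(y,t)=(A^sy,\Lambda^st),$$
is piecewise a similarity. Composing with it does not change distortion.

Let $P_\infty$ be the target $P^+$ of the land pieces, with a cylinder $S\times[0,\infty)$ attached to each boundary sphere. We define a map $f_k$ into $P_\infty$, working outwards from the land. In (b)–(d) the values lie in the $i$-th cylinder, and heights are translated so that each stage begins where the previous one ends.

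**(a)** On the land, use $g$. Its value on $\Sigma_{i,k}$ is $\psi_k$.

**(b)** On the layer between $\Sigma_{i,j+1}$ and $\Sigma_{i,j}$, for $j=k-1,\dots,0$, use $\Pi_{k-1-j}\circ g$. It leads from $A^{k-1-j}\psi_{j+1}$ to $A^{k-j}\psi_j$.

**(c)** On $W_i(M)^+$, use $\Pi_k\circ g$. It leads from $A^k\psi_0$ to $A^k\chi_0$.

**(d)** Let $\chi_s:\partial_iM\to S$ be a rescaled copy of $Z_{r_F}$ on each subcube of side $\Lambda^{-s}$ of each facet $F$. For $s=0,\dots,k-1$, attach a further collar $\partial_iM\times[0,\Lambda^{-s}]$ and divide it into $n$-cubes of side $\Lambda^{-s}$. Rescaled copies of the fixed concordances on these cubes give a map to $S\times[0,1]$ that leads from $A\chi_s$ to $\chi_{s+1}$. Compose it with $\Pi_{k-1-s}$. The result leads from $A^{k-s}\chi_s$ to $A^{k-1-s}\chi_{s+1}$.

Consecutive stages agree where they meet. So $f_k$ is a positive PL map with distortion at most $K_0$.

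The domain of $f_k$ is $M$ with a collar of width between $1$ and $3$. It is therefore uniformly bilipschitz to $M$, by a map that induces the natural identification of the boundaries. The boundary goes to the height
$$T=\Lambda^k+2\sum_{s<k}\Lambda^s\in[\Lambda^k,2\Lambda^k]$$
by the map $\chi_k$. This is the expanded Alexander map required in the theorem, and it is BLD. Its degree on each $\partial_iM$ is $\nu wb^k$. Hence $f_k$ has degree $\nu wb^k$, and it maps onto the part of $P_\infty$ of height at most $T$.

Finally, fix $\delta>0$ such that the balls $B_i(-\delta)$ are disjoint. Using a smooth triangulation, take the land target $P^+$ to be bilipschitz to $N_{-\delta}$. This identifies $S$ with each $\partial B_i(-\delta)$. In the coordinates centred at $a_i$, map the $i$-th cylinder by
$$(y,t)\mapsto e^{-\kappa t}y,\qquad \kappa=(L+\delta)/T .$$
For $0\le L\le\Lambda^k$ the number $\kappa$ is bounded above, so this map has distortion at most a constant times $1/\kappa$. Composing it with $f_k$ gives a map of $M$ onto $N_L$ with distortion at most $K\Lambda^k/(1+L)$. This proves Theorem 1, with $d_1=\nu w$. ∎

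## 6. Sharpness and consequences

### Proof of Proposition 2

Send $a_1$ and $a_2$ to $0$ and $\infty$ by a Möbius map, and pass to logarithmic coordinates. This embeds $N_L$ conformally in $\mathbb S^{n-1}\times\mathbb R$, with volume at most $C(1+L)$. Let $\mu$ be the pullback of the volume form of $\mathbb S^{n-1}$, and put $d=\deg f$.

Let $v$ be a smooth function on $N_L$ that equals $1$ near $\partial B_1(L)$ and $0$ near the other boundary spheres. Let $\eta$ be a smooth function on $M$ that equals $1$ near the components mapped to $\partial B_1(L)$ and $0$ near the others. We can take $\eta$ from a finite list that does not depend on $f$ or $L$.

The function $\eta-v\circ f$ has compact support in $\operatorname{int}M$. The form $f^*\mu$ is weakly closed, because $f\in W^{1,n}_{\rm loc}$. By the degree formula and Hölder's inequality,
$$d\,|\mathbb S^{n-1}|=\Big|\int_Mf^*(dv\wedge\mu)\Big|=\Big|\int_Md\eta\wedge f^*\mu\Big|\le\|\nabla\eta\|_{L^n}\big(Kd\operatorname{vol}N_L\big)^{(n-1)/n}.$$
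Raising to the $n$-th power gives the claim. ∎

### Proof of Corollary 3

The last map in Step 4, with $\kappa=1$, identifies $P_\infty$ quasiconformally with $\mathbb S^n\setminus\{a_1,\dots,a_p\}$.

(1) Let $M$ be $\mathbb S^n$ minus small balls about the points of the sets $X_i$. Extend $f_k$ over $\partial M\times[0,\infty)$ by $(x,t)\mapsto(\chi_k(x),T+\Lambda^kt)$. The distortion is bounded, because $\chi_k$ stretches all directions by a factor comparable to $\Lambda^k$. The added cylinders are quasiconformal to the punctured balls. The map extends continuously, and hence quasiregularly, to the punctures.

(2) Take $M=N_0$, with balls centred at the $a_i$. The number of times $g$ covers a generic point is the winding number of its boundary values about that point, and this tends to infinity with $w$. So we may assume that every piece is mapped onto its target.

Let $R_0\supset R_1\supset\cdots$ be land cubes, each the child $(3,\dots,3)$ of the previous one. Rescale $f_k|_{R_0}$ so that $R_k$ becomes the unit cube. Then $R_{k-s}$ becomes a cube $U_s$ that does not depend on $k$, and the cubes $U_s$ exhaust $\mathbb R^n$.

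By (2), for large $k$ the cube $U_s$ meets only the land and the $s+2$ innermost layers of each colour. The power maps and heights used there depend only on $k-j$. So the rescaled maps have only finitely many different restrictions to $U_s$. A diagonal subsequence is eventually constant on every $U_s$. Its limit is a $K_0$-quasiregular map $\mathbb R^n\to P_\infty$. This map is onto, because its domain contains complete pieces of the land and of every layer. ∎

### Dimension two

If $n=2$ and $p\ge3$, the Riemann–Hurwitz formula gives $(p-2)\deg f\le-\chi(M)$. Large degree is then impossible for any choice of balls.

If $n=p=2$, the theorem with shrinking balls is elementary. Cap off $M$ to obtain a closed surface of genus $h$, and present it as a $(4h+2)$-gon with opposite sides identified. The resulting graph has two vertices and no loops. Add pendant edges to obtain a bipartite graph with one black vertex for each component of $\partial_1M$ and one white vertex for each component of $\partial_2M$.

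Cone the single face from an interior point. Map the triangles alternately to the two hemispheres, sending black vertices to $0$, white vertices to $\infty$ and the cone point to $1$. Removing the preimages of small discs about $0$ and $\infty$ gives a BLD map of $M$ onto an annulus. Its compositions with $\zeta\mapsto\zeta^k$ have bounded distortion and unbounded degree. Their boundary maps are coverings of circles, that is, one-dimensional Alexander maps.

## References

[A] J. W. Alexander, *Note on Riemann spaces*, Bull. Amer. Math. Soc. 26 (1920), 370–372.

[BE] I. Berstein and A. L. Edmonds, *On the construction of branched coverings of low-dimensional manifolds*, Trans. Amer. Math. Soc. 247 (1979), 87–124.

[DP] D. Drasin and P. Pankka, *Sharpness of Rickman's Picard theorem in all dimensions*, Acta Math. 214 (2015), 209–306.

[FG] M. Ferri and C. Gagliardi, *Crystallisation moves*, Pacific J. Math. 100 (1982), 85–103.

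[FM] A. N. Fletcher and G. J. Martin, *Cantor's onion: a uniformly quasiregular map whose Julia set is a Cantor set of spheres*, arXiv:2611.08773.

[HR] J. Heinonen and S. Rickman, *Geometric branched covers between generalized manifolds*, Duke Math. J. 113 (2002), 465–529.

[Ma] V. Mayer, *Uniformly quasiregular mappings of Lattès type*, Conform. Geom. Dyn. 1 (1997), 104–111.

[PW] P. Pankka and J.-M. Wu, *Quasiregular cobordism theorem*, arXiv:1904.09095.

[PW2] P. Pankka and J.-M. Wu, *On Lakes of Wada*, arXiv:2601.02266.

[R1] S. Rickman, *The analogue of Picard's theorem for quasiregular mappings in dimension three*, Acta Math. 154 (1985), 195–242.

[R2] S. Rickman, *Sets with large local index of quasiregular mappings in dimension three*, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 493–498.

[RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

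[Sp] E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.

[W] J. H. C. Whitehead, *On $C^1$-complexes*, Ann. of Math. 41 (1940), 809–824.
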